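# The exact stability boundary for solitons pinned to a singular Kerr nonlinearity on a defocusing background

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the fundamental solitons of the one-dimensional (1D) nonlinear Schrödinger equation (NLSE) in which a self-focusing cubic term with coefficient $|x|^{-\alpha}$, $0<\alpha<1$, competes with a uniform defocusing background of any strength. There is exactly one such soliton for each propagation constant $b>0$. We prove that its norm has exactly one critical point $b_*$, which is a nondegenerate minimum. The soliton is orbitally stable for $b>b_*$ and unstable for $b\le b_*$. The unstable branch ends at an algebraically decaying soliton of finite norm, so the two branches coexist only in a bounded window of norms. The threshold norm obeys explicit two-sided bounds, which become sharp as $\alpha\to1$. The classification also holds for the regularized profile $(|x|+\varepsilon)^{-\alpha}$. The proof uses no small parameter. It rests on the convexity of the field that transports the soliton's density at a turning point.

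## I. Introduction and the model

The stability of a fundamental soliton of an NLSE is usually decided by the Vakhitov-Kolokolov (VK) criterion, that is, by the sign of $dU/db$, where $U$ is the norm and $b$ the propagation constant [1,2]. For a scale-invariant equation this sign is immediate. With competing nonlinearities, even the number of its changes is hard to find. In uniform 1D media the question can be settled by quadrature [3]. For uniform focusing-defocusing media in higher dimensions, the uniqueness of the turning point of $U(b)$ was conjectured in Refs. [4,5] and has been proved near the critical power [6,7]. A classification for two focusing powers is given in Ref. [8].

Spatially modulated nonlinearities, which are relevant to optics and to Bose-Einstein condensates [9], remove the quadrature already in 1D. Borovkova, Lobanov and Malomed [10] studied the focusing coefficient $|x|^{-\alpha}$ and found stable solitons for $\alpha<1$. After adding a defocusing background, they found a stable and an unstable subfamily above a threshold norm, using a Gaussian ansatz and numerical solutions. For purely focusing coefficients, rigorous uniqueness and stability results are available [11-13]. Competing singular nonlinearities have been treated variationally in other regimes [14,15]. We know of no proof of the two-branch picture of Ref. [10], or of a result excluding further turning points and bistability.

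Our objective is to determine the whole family for all values of the parameters. The model is

$$iq_z=-\tfrac12q_{xx}-K(x)|q|^2q,\qquad K(x)=(|x|+\varepsilon)^{-\alpha}-\sigma, \tag{1}$$

with $0<\alpha<1$, $\sigma\ge0$, $\varepsilon\ge0$ and $\sigma\varepsilon^\alpha<1$. The last condition says that $K>0$ near the origin. The case $\varepsilon=0$ is the equation of Ref. [10] without the linear potential.

A *fundamental soliton* is a solution $e^{ibz}w(x)$ with $w>0$ in $H^1(\mathbb R)$, and its norm is $U=\int_{\mathbb R}w^2dx$. *Stability* means nonlinear orbital stability in $H^1(\mathbb R)$ modulo the phase, against complex perturbations of any parity.

**Theorem.** *For each $b>0$, Eq. (1) has exactly one fundamental soliton. It is even and strictly decreasing in $|x|$. The norm $U(b)$ is smooth and tends to infinity as $b\to\infty$.*

*(i) If $\sigma=0$, then $U(0^+)=0$, $dU/db>0$, and all these solitons are stable.*

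*(ii) If $\sigma>0$, then $U(b)$ has exactly one critical point $b_*$, and $d^2U/db^2>0$ there. The soliton is stable for $b>b_*$ and unstable for $0<b\le b_*$. As $b\to0$, it converges in $L^2$ to the unique fundamental soliton with $b=0$. The latter has the tail $w\simeq1/(\sqrt\sigma|x|)$ and a finite norm $U_0>U_{\rm thr}\equiv U(b_*)$.*

*(iii) If $\sigma>0$ and $\varepsilon=0$, then*

$$(1+\alpha)^{-1/\alpha}<\frac{\alpha}{1-\alpha}\,\sigma^{1-1/\alpha}\,U_{\rm thr}<\frac12\,\Gamma(2-\alpha)^{-1/\alpha}. \tag{2}$$

Part (i) belongs to the known focusing theory and is included because it comes out of the same proof. The new results are (ii) and (iii). For $\sigma>0$ they give the exact count of fundamental solitons with $b>0$:

| Norm | Stable | Unstable |
|---|---|---|
| $U<U_{\rm thr}$ | 0 | 0 |
| $U=U_{\rm thr}$ | 0 | 1 |
| $U_{\rm thr}<U<U_0$ | 1 | 1 |
| $U\ge U_0$ | 1 | 0 |

We show that every turning point bends the same way, a classical strategy for exact multiplicity [16] that is also used in Ref. [8]. We describe norm-preserving perturbations by a displacement of the density, as in optimal transport [17]. An equivalent substitution was applied to the second variation of uniform NLSEs in Refs. [6,7]. The new ingredients are the convexity of the displacement, Eq. (20), and a formula for the third variation with a manifestly positive integrand, Eq. (26).

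Section II constructs the branch and describes its ends. Section III treats the turning points. Section IV deduces the stability and the bounds (2), and Section V concludes.

## II. Analytical results for fundamental solitons

With $u=\sqrt2\,w$ and $\omega=2b$, the stationary equation is

$$-u''+\omega u=Ku^3. \tag{3}$$

Since $K$ is locally integrable, $u\in C^1$, and the initial-value problem for Eq. (3) has a unique solution, also across $x=0$. Both $u$ and $u'$ vanish at infinity.

### A. Shape and uniqueness

In this subsection $\omega\ge0$. The function

$$H=u'^2-\omega u^2+\tfrac12Ku^4\qquad\text{satisfies}\qquad H'=\tfrac12K'u^4\quad(x\ne0). \tag{4}$$

It vanishes at $\pm\infty$, so $H>0$. At a critical point of $u$ this gives $Ku^2>2\omega$, and hence $u''<0$. (At $x=0$ with $\varepsilon=0$, one has $u''\to-\infty$.) Thus $u$ has a single critical point $x_m$, its maximum.

On either side of $x_m$ we use the height $s=u$ as the independent variable, as in Ref. [18]. The position $x(s)$ and $G(s)=u'^2$ obey

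$$|dx/ds|=G^{-1/2},\qquad -dG/ds=2s^3K(x(s))-2\omega s,\qquad G(0^+)=0. \tag{5}$$

Suppose that $x_m>0$, and let $x_\pm(s)$ be the right and left branches. As $s$ decreases from $u(x_m)$, and as long as $x_++x_->0$, we have $K(x_+)<K(x_-)$. Then $G_--G_+$ is positive and increasing, which makes $x_++x_-$ increase. This persists down to $s=0$ and contradicts $G_\pm(0^+)=0$. The case $x_m<0$ is symmetric. Hence $u'(0)=0$, and $u$ is even.

From now on we work on $x>0$. Integrals and scalar products are over $(0,\infty)$ unless stated otherwise. We write

$$U=\int u^2,\qquad T=\int u'^2,\qquad S=\int Ku^4=T+\omega U>0. \tag{6}$$

The first integral equals the norm of $w$ on the whole line.

Two distinct solitons $u_1,u_2$ with the same $\omega$ cannot intersect. At an intersection their slopes would differ, say $G_1<G_2$, so that $x_1(s)>x_2(s)$ just below that height. By Eq. (5), both $x_1-x_2$ and $G_2-G_1$ would then keep increasing as $s$ decreases, again contradicting $G(0^+)=0$.

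We may therefore assume $\theta=u_1/u_2>1$. The Wronskian vanishes at $0$ and $\infty$, and

$$(u_1'u_2-u_1u_2')'=-Ku_2^4\,\theta(\theta^2-1).$$

This is impossible if $\sigma=0$. If $\sigma>0$, then $K$ changes sign once, from plus to minus, at some $x_\sigma$. The Wronskian is then negative, so $\theta$ decreases, and

$$0=\int Ku_2^4\,\theta(\theta^2-1)\ge\theta(x_\sigma)\left[\theta(x_\sigma)^2-1\right]\int Ku_2^4>0.$$

This contradiction proves uniqueness.

### B. The branch and its linearization

Let $\omega>0$, and maximize $\int Kf^4$ over $f\in H^1(0,\infty)$ with $\int(f'^2+\omega f^2)=1$. The supremum is positive. It is attained, because $\int(K+\sigma)f^4$ is weakly continuous and $-\sigma\int f^4$ is weakly upper semicontinuous. A multiple of the modulus of a maximizer solves Eq. (3) with $u'(0)=0$. Hence the soliton exists, and uniqueness gives

$$S=\min_{\int Kf^4>0}\frac{\left[\int(f'^2+\omega f^2)\right]^2}{\int Kf^4}\le\frac{\omega}{\int Ke^{-4\sqrt\omega\,x}}. \tag{7}$$

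The last bound uses $f=e^{-\sqrt\omega x}$ and holds whenever its denominator is positive.

The linearized operators on the whole line are

$$L=-\partial_x^2+\omega-3Ku^2,\qquad L_-=-\partial_x^2+\omega-Ku^2.$$

Both are defined as quadratic forms on $H^1$ and have essential spectrum $[\omega,\infty)$. Since $L_-u=0$ and $u>0$, we have $L_-\ge0$, with kernel spanned by $u$. Moreover,

$$Lu=-2Ku^3,\qquad Lu'=K'u^3\quad(x\ne0). \tag{8}$$

For $f\in C_c^\infty(0,\infty)$, the second relation gives

$$\langle Lf,f\rangle=\int u'^2\left[(f/u')'\right]^2+\int\frac{K'u^3}{u'}f^2,$$

and $K'/u'>0$. By density and Fatou's lemma, the form of $L$ is strictly positive on nonzero functions in $H^1(\mathbb R)$ that vanish at $x=0$. Therefore *there is no two-dimensional subspace on which this form is nonpositive*. Since $\langle Lu,u\rangle=-2S<0$, the operator $L$ has exactly one negative eigenvalue and no kernel.

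The implicit function theorem now continues $u$ smoothly in $\omega$. The continued solutions are positive, because zero remains the isolated lowest eigenvalue of $L_-$. By uniqueness they form one smooth branch. Denoting $d/d\omega$ by a dot and putting $v=\dot u$, we have

$$Lv=-u,\qquad \dot U=2\langle u,v\rangle,\qquad \dot S=4\int Ku^3v=2U. \tag{9}$$

### C. The ends of the branch

Split $\int x^{-\alpha}u^4$ at $x=\sqrt{U/T}$ and use $\|u\|_\infty^2\le2\sqrt{TU}$. This gives

$$S\le\int x^{-\alpha}u^4\le C\,T^{(1+\alpha)/2}U^{(3-\alpha)/2}. \tag{10}$$

Since $T\le S$ and $U\le S/\omega$, it follows that $U\ge C^{-1}\omega^{(1-\alpha)/2}$. Thus $U\to\infty$ as $\omega\to\infty$.

If $\sigma=0$, then $\int K=\infty$, and Eq. (7) gives $U\le S/\omega\to0$ as $\omega\to0$.

Now let $\sigma>0$ and $\omega\le1$. By Eqs. (6) and (9), $T\le S\le\min\{S|_{\omega=1},\,u(0)^4\int K_+\}$, where $K_+=\max(K,0)$. Also,

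$$|u(x)/u(0)-1|\le\sqrt{xT}/u(0).$$

If $u(0)$ tended to $0$ or $\infty$ along a sequence, then $u/u(0)$ would tend to $1$ locally uniformly. For a large fixed $R$ we would obtain

$$0<\frac{S}{u(0)^4}\le\int_0^RK\,\frac{u^4}{u(0)^4}\;\longrightarrow\;\int_0^RK<0.$$

Hence $u(0)$ is bounded above and away from zero.

Where $K<0$, the inequality $H>0$ implies $(1/u)'>\sqrt{-K/2}$. So $u\le C/(1+x)$, uniformly in $\omega$. By compactness and the uniqueness at $\omega=0$, the solitons converge in $C^1_{\rm loc}$ and in $L^2$ to a soliton $u_0$ with $\omega=0$ and finite norm $U_0$.

For $u_0$, Eq. (4) gives $0<H\le\frac12(K+\sigma)u_0^4$. Hence $[(1/u_0)']^2=H/u_0^4-K/2\to\sigma/2$, that is, $u_0\simeq\sqrt{2/\sigma}/x$.

This slow tail forces $\dot U<0$ for small $\omega$. We use a test function cut off at a large distance, in the spirit of Ref. [19]. Take a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$, and put

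$$\chi_R=\chi(x/R),\qquad f=u-\frac{U}{\langle u,\chi_R\rangle}\chi_R,\qquad\text{so that }\langle f,u\rangle=0.$$

At $\omega=0$, as $R\to\infty$, the product $\langle u_0,\chi_R\rangle$ has a positive limit, while $\langle Lu_0,\chi_R\rangle=O(R^{-2})$ and $\langle L\chi_R,\chi_R\rangle=O(R^{-1})$. Thus $\langle Lf,f\rangle=-2S+O(R^{-1})<0$ for large $R$. With $R$ fixed, this inequality persists for small $\omega>0$.

By Eq. (9), $\langle Lv,f\rangle=0$ and $\langle Lv,v\rangle=-\dot U/2$. If $\dot U\ge0$, the form would be nonpositive on the plane spanned by $v$ and $f$, which is impossible. Hence $\dot U<0$ for all small $\omega>0$.

## III. Turning points of the soliton family

In this section we fix $\omega>0$ with $\dot U=0$, and prove that $\ddot U>0$.

### A. The displacement field

Define

$$\rho=u^2,\quad p=-\frac{u'}{u},\quad W=-\tfrac12K'\rho^2,\quad J=\tfrac12\rho p'+H,\quad \nu=-\frac{xK''}{2K'}=\frac{1+\alpha}{2}\,\frac{x}{x+\varepsilon}.$$

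For $x>0$ we have $p>0$, $W>0$, $0<\nu<1$ and $\nu'\ge0$. Equations (3) and (4) yield

$$\begin{gathered}
p'=p^2-\omega+K\rho,\qquad H=\rho p'-\tfrac12K\rho^2=\int_x^\infty W,\\
W'=-(2\nu/x+4p)W,\qquad J'=-2W-pK\rho^2.
\end{gathered} \tag{11}$$

They imply $p'+p^2=\omega+2H/\rho>0$, and therefore $(W/p)'<-3W$. Integrating to infinity gives

$$W>3pH,\qquad\text{and in particular}\qquad W-2pH>0. \tag{12}$$

For a function $\xi$ with $\xi(0)=0$, write

$$a=\xi',\qquad c=\xi'',\qquad r=\xi/x.$$

Thus $r(x)$ is the mean of $a$ over $[0,x]$. By Eq. (8),

$$-u^{-1}L(u\xi'+2u'\xi)=\mathcal D\xi\equiv c'-4pc+(4\omega-2K\rho)a-2K'\rho\,\xi. \tag{13}$$

We also introduce the linear expression

$$F[\xi]=\tfrac14(\rho c)'-Ja+\tfrac12W\xi+\tfrac12\int_x^\infty W\,(a+2\nu r). \tag{14}$$

Using Eq. (11) and $(\rho c)''=\rho[c''-4pc'+(4p^2-2p')c]$, one finds

$$F'=\tfrac14(\rho c)''-(Ja)'-2W(\nu/x+p)\,\xi=\tfrac14\rho\,(\mathcal D\xi)'. \tag{15}$$

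Add $4pF$ to the middle expression, and use $J'+4pJ=6pH-2W$. With $\phi=a+2\nu r$, the result is

$$\begin{aligned}
F'+4pF={}&\tfrac14\rho c''-\left(\rho p^2+\tfrac12\rho p'+J\right)c+2(W-2pH)(a-\nu r)\\
&+2p\int_x^\infty W(y)\,[\phi(y)-\phi(x)]\,dy .
\end{aligned} \tag{16}$$

We apply these identities to two fields. From here on, $\xi$ denotes the first of them:

$$\xi=\frac1\rho\int_0^xuv,\qquad \xi_1=\frac1\rho\int_0^x\rho. \tag{17}$$

They satisfy $u\xi'+2u'\xi=v$ and $u\xi_1'+2u'\xi_1=u$. Hence $\mathcal D\xi=1$ and $\mathcal D\xi_1=2K\rho$. Direct differentiation also gives

$$\xi_1''=2p+(2p'+4p^2)\,\xi_1>0\qquad(x>0).$$

**Behavior at infinity.** With $k=\sqrt\omega$, the standard asymptotics of Eqs. (3) and (9) are $u\simeq Ce^{-kx}$, $p\to k$ and $v,v'=O(xe^{-kx})$. The condition $\dot U=0$ means that $\xi=-\rho^{-1}\int_x^\infty uv$. So $\xi$, $a$ and $c$ are $O(x)$. In contrast, $\xi_1$ and its first two derivatives grow like $1/\rho$.

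By Eqs. (11) and (15), both $F[\xi]$ and $F[\xi_1]-\frac12\rho p'$ are constant. For either field, the last three terms of Eq. (14) vanish at infinity, as does $\rho p'$. A nonzero constant would therefore make $\rho\xi''$ or $\rho\xi_1''$ unbounded, which is false. Consequently,

$$F[\xi]=0,\qquad F[\xi_1]=\tfrac12\rho p',\qquad F[\xi_1]'+4pF[\xi_1]=-(W-2pH). \tag{18}$$

The first relation gives $(\rho c)'=O(x\rho^2)$, so $c,c'=O(x\rho)$. Then $\mathcal D\xi=1$ yields

$$a(\infty)=\frac1{4\omega}>0. \tag{19}$$

**Behavior at the origin.** Since $u'(0)=v'(0)=0$, both $\xi''$ and $\xi_1''$ vanish at $x=0$. If $\varepsilon>0$, all our functions are smooth on $[0,\infty)$, and $\xi_1'''(0)=4p'(0)>0$. If $\varepsilon=0$, integrating Eq. (13) gives

$$\xi''=2\rho(0)a(0)\,x^{1-\alpha}+o(x^{1-\alpha}),\qquad \xi_1''\simeq2\rho(0)\,\frac{2-\alpha}{1-\alpha}\,x^{1-\alpha}.$$

### B. Convexity of the displacement

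Choose $\eta=\pm\xi$ so that $\eta'(0)\ge0$. We claim that $\eta''\ge0$.

Suppose not. Then the ratio $-\eta''/\xi_1''$ is positive somewhere, and it tends to zero at infinity. As $x\to0$, it has a nonpositive limit if $\varepsilon=0$, and it extends continuously to $x=0$ if $\varepsilon>0$. It therefore attains a maximum $\tau>0$ at a point $x_0$, where $x_0=0$ is possible only if $\varepsilon>0$.

The field $\zeta=\eta+\tau\xi_1$ is convex, with $\zeta(0)=0$ and $\zeta'(0)>0$. Its second derivative is nonnegative and has a double zero at $x_0$, so that $\zeta''(x_0)=0$ and $\zeta''''(x_0)\ge0$.

Apply Eq. (16) to $\zeta$ at $x_0$. By convexity, $\zeta'$ and $\zeta/x$ are positive and nondecreasing, and $\zeta/x\le\zeta'$. Because $\nu$ is nondecreasing and lies in $[0,1)$, the function $\phi=\zeta'+2\nu\zeta/x$ is nondecreasing, and $\zeta'-\nu\zeta/x>0$. Together with Eq. (12), this makes every term on the right-hand side of Eq. (16) nonnegative.

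By Eq. (18), however, the left-hand side equals $-\tau(W-2pH)$, which is negative. This also holds at $x_0=0$ when $\varepsilon>0$, since then $W(0)>0$ and $p(0)=0$. The contradiction proves the claim.

If $a(0)\le0$, the claim applied to $\eta=-\xi$ would give $a\le0$ everywhere, contrary to Eq. (19). We conclude that

$$a(0)>0,\qquad a\ \text{is nondecreasing},\qquad 0<r\le a. \tag{20}$$

### C. The curvature of the norm

Differentiating $Lv=-u$ gives $L\dot v=-2v+6Kuv^2$. Hence, as is standard [20],

$$\ddot U=2\|v\|^2-2\langle v,L\dot v\rangle=6\|v\|^2-12\int Kuv^3. \tag{21}$$

The sign is not visible in this form. To expose it, we expand the action

$$\mathcal A(f)=\int\left(f'^2+\omega f^2-\tfrac12Kf^4\right)$$

in two ways along the norm-preserving deformation

$$u_t\big(x+t\xi(x)\big)=u(x)\,[1+ta(x)]^{-1/2}.$$

Since $a$ is bounded, $u_t$ is well defined for small $|t|$.

At a fixed value of $x+t\xi$, differentiation in $t$ acts as $\partial_t-r(1+ta)^{-1}x\partial_x$. The functions $r,a,c$ and their first two derivatives under $x\partial_x$ are bounded. The same derivatives of $u$ and $u'$ are bounded and decay exponentially. Near $x=0$, these facts follow from Eqs. (3) and (13), because $x^jK^{(j)}=O(x^{-\alpha})$. Hence $\partial_t^2u_t$ is bounded in $H^1$, and

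$$g\equiv u_t-u=-\tfrac t2v+O_{H^1}(t^2).$$

**First expansion.** Conservation of the norm gives $\langle u,g\rangle=-\frac12\|g\|^2$. Using $Lv=-u$ and $\langle u,v\rangle=0$, we obtain

$$\langle Lg,g\rangle=t\langle u,g\rangle+O(t^4)=-\tfrac18t^3\|v\|^2+O(t^4).$$

Therefore, by Eq. (21),

$$\mathcal A(u_t)-\mathcal A(u)=\langle Lg,g\rangle-2\int Kug^3+O(t^4)=-\frac{t^3}{48}\,\ddot U+O(t^4). \tag{22}$$

**Second expansion.** After the change of variables, the kinetic term is

$$\int\rho\left[\frac{p}{1+ta}+\frac{tc}{2(1+ta)^2}\right]^2.$$

Its cross term equals $-\frac12\int\rho p\,[(1+ta)^{-2}]'$. We integrate it by parts, with no boundary contribution because $p(0)=0$. This gives the exact formula

$$\mathcal A(u_t)=\omega U+\int\left[\frac{\rho p'}{2(1+ta)^2}+\frac{t^2\rho c^2}{4(1+ta)^4}-\frac{K(x+t\xi)\,\rho^2}{2(1+ta)}\right]. \tag{23}$$

The bounds above justify expanding under the integral. We use

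$$xK''=-2\nu K',\qquad x^2K'''=(4\nu^2+2\nu-2x\nu')K',\qquad -2\rho p'+\tfrac12K\rho^2=H-2J.$$

Comparing the coefficients of $t^3$ in Eqs. (22) and (23) yields

$$-\frac{\ddot U}{48}=\int\Big\{-\rho ac^2+(H-2J)a^3+xW\Big[ra^2+\nu r^2a+\tfrac13(2\nu^2+\nu-x\nu')r^3\Big]\Big\}. \tag{24}$$

Let a bar denote the mean over $[0,x]$. Multiply $F[\xi]=0$ by $-2a^2$ and integrate. An integration by parts and Fubini's theorem give

$$0=\int\Big\{\rho ac^2+2Ja^3-xW\Big[ra^2+(a+2\nu r)\,\overline{a^2}\Big]\Big\}. \tag{25}$$

Adding Eqs. (24) and (25) cancels all terms containing $c$ or $J$. Since $\int Ha^3=\int xW\,\overline{a^3}$, there remains

$$-\frac{\ddot U}{48}=\int xW\Big[\overline{a^3}-(a+2\nu r)\overline{a^2}+\nu r^2a+\tfrac13(2\nu^2+\nu-x\nu')r^3\Big].$$

Because $\bar a=r$, we have the identity

$$\begin{aligned}
\Phi(x)&\equiv\frac1x\int_0^x[a(x)-a(y)]\,[a(y)-\nu(x)r(x)]^2dy\\
&=-\overline{a^3}+(a+2\nu r)\overline{a^2}-(2\nu-\nu^2)r^2a-\nu^2r^3.
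\end{aligned}$$

Substituting it, we arrive at

$$\boxed{\;\ddot U=48\int_0^\infty xW\Big[\Phi+\nu(1-\nu)\,r^2\Big(a-\frac r3\Big)+\frac{x\nu'}{3}\,r^3\Big]dx.\;} \tag{26}$$

By Eq. (20), $\Phi\ge0$, the second term is strictly positive, and the third is nonnegative. Thus $\ddot U>0$ at every critical point of $U$.

## IV. Stability and the threshold norm

Every critical point of $U$ is a strict minimum, so there is at most one. If $\sigma>0$, one exists, because $\dot U<0$ for small $\omega$ and $U\to\infty$. If $\sigma=0$, none exists, because $U$ would decrease everywhere to its left, whereas $U(0^+)=0$. This proves all statements of the theorem about the shape of $U(b)$.

Equation (1) is locally well posed in $H^1$, with conserved norm and energy [21, Theorem 4.3.1], since $K\in L^s+L^\infty$ for some $s>1$. Solutions are global by the second inequality in Eq. (10), which holds for all $H^1$ functions.

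By Section II B, the Hessian of the action has one negative direction and only the phase mode in its kernel. The rest of its spectrum is positive and bounded away from zero. Under these conditions, $\dot U>0$ implies stability [2].

For instability we use Theorems 1 and 2 and Lemma 7 of Ohta [20]; the degenerate case goes back to Ref. [22]. Under the same spectral conditions, these results state that the soliton is unstable if there is a real $\psi\perp u$, of unit norm in $L^2(\mathbb R)$, such that

$$L\psi=\lambda\psi+\mu u,\qquad\text{with either }\ \lambda<0,\quad\text{or}\quad\lambda=0\ \text{ and }\ -6\int_{\mathbb R}Ku\psi^3\ne3\mu.$$

They require a $C^3$ energy, which holds here. They also require the Riesz map of the energy space to send $u$ into $H^1$. We meet this condition, despite the singularity, by using the equivalent scalar product $\mathrm{Re}\langle(L_-+1)f,g\rangle$ on $H^1(\mathbb R)$. Its Riesz map sends $u$ to itself.

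Suppose that $m\equiv\langle u,v\rangle=\dot U/2<0$. Then $f=v-(m/U)u$ is orthogonal to $u$, and

$$\langle Lf,f\rangle=m-2S(m/U)^2<0.$$

The infimum of the form over unit vectors orthogonal to $u$ thus lies below the essential spectrum and is attained. A minimizer provides $\psi$ with $\lambda<0$.

At $\dot U=0$, take $\psi$ proportional to $v$. Then $\lambda=0$, and by Eq. (21) the remaining condition is exactly $\ddot U\ne0$. Parts (i) and (ii) are proved.

It remains to prove (iii), so let $\varepsilon=0$ and $\sigma>0$. Equation (11) gives $\int H=\int xW$. Combined with Eq. (6), this becomes

$$4T=\int\left[(1+\alpha)x^{-\alpha}-\sigma\right]u^4<u(0)^4\int\left[(1+\alpha)x^{-\alpha}-\sigma\right]_+ .$$

The last integral equals $\frac{\alpha}{1-\alpha}(1+\alpha)^{1/\alpha}\sigma^{1-1/\alpha}$, and $u(0)^4\le4TU$. This proves the lower bound in Eq. (2).

For the upper bound, $\dot S=2U$ and $S(0^+)>0$ give $S>2\omega U_{\rm thr}$ for every $\omega>0$. With $y=1/(4\sqrt\omega)$, Eq. (7) then implies

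$$\frac1{2U_{\rm thr}}>\Gamma(1-\alpha)\,y^{1-\alpha}-\sigma y\qquad\text{for all }y>0.$$

The choice $y=[\Gamma(2-\alpha)/\sigma]^{1/\alpha}$ completes the proof of the theorem. ∎

Both ends of Eq. (2) tend to $1/2$ as $\alpha\to1$, so $U_{\rm thr}\simeq(1-\alpha)/2$ in this limit. The Gaussian estimate in Eq. (8) of Ref. [10] behaves as $\pi(1-\alpha)/4$, and is therefore too large by the factor $\pi/2$. For $\alpha=1/4$ and $\sigma=1$, Eq. (2) gives $1.22<U_{\rm thr}<2.11$, which contains the numerical value $1.4$ reported in Ref. [10].

## V. Concluding remarks

We have determined the number and the nonlinear stability of the fundamental solitons with $b>0$, for every $0<\alpha<1$ and every strength of the background. The family has a single fold, so there is no bistability, and the soliton at the fold is unstable. The stable and unstable subfamilies found in Ref. [10] coexist only for $U_{\rm thr}<U<U_0$.

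Apart from the behavior at $x=0$ and at infinity, the argument of Section III uses three properties of the modulation: $K'<0$, $0<\nu<1$ and $\nu'\ge0$. It does not use scaling, which is why it applies to every admissible $\varepsilon$. It does not cover the profile $(x^2+\varepsilon^2)^{-\alpha/2}$ used in the computations of Ref. [10], for which $\nu<0$ near the origin. Dipoles, the additional linear potential, and the stability of the algebraic soliton are not treated here. A natural next question is whether Eqs. (20) and (26) have radial analogues that apply to the conjectures of Refs. [4,5].
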